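\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\IR}{\mathbb R}
\newcommand{\IN}{\mathbb N}
\newcommand{\II}{\mathbb I}
\newcommand{\w}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\dens}{\operatorname{dens}}
\newcommand{\cbox}{\operatornamewithlimits{\boxdot}}
\newcommand{\ulim}{\mathrm u\mbox{-}\kern-2pt\varinjlim}

\title{Retracts of $LF$-spaces and the topology of $LF$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We confirm the conjecture of Banakh and Repov\v s on small box-products homeomorphic to (open subsets of) LF-spaces. We prove a Factor Theorem for retracts of LF-spaces, and the Stability, Open Embedding and Classification Theorems for LF-manifolds.
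\end{abstract}
\maketitle

\section{Introduction}

The aim of this paper is to carry the basic theorems on Hilbert manifolds over to manifolds modeled on LF-spaces, and to free the recognition criteria of Banakh and Repov\v s \cite{BR12} from their additional assumptions.

An {\em LF-space} is the union of an increasing sequence of Fr\'echet spaces, each a closed linear subspace of the next, with the finest locally convex topology for which all inclusions are continuous. By the classification of Mankiewicz \cite{Man}, such a space is homeomorphic to a Hilbert space, to $\IR^\infty=\bigoplus_{n\in\w}\IR$, or to a locally convex direct sum
$$E=\bigoplus_{n\in\w}l_2(\kappa_n),\qquad \w\le\kappa_0\le\kappa_1\le\cdots.$$
We shall call these sums {\em standard LF-spaces}. If all $\kappa_n$ equal $\kappa$, then $E$ is homeomorphic to $l_2(\kappa)\times\IR^\infty$.

Below, spaces are Tychonoff, maps are continuous, $\cong$ means ``is homeomorphic to'', and $\II=[0,1]$. Given spaces $X_n$ with distinguished points $*$, their {\em small box-product} $\cbox_{n\in\w}X_n$ consists of the sequences that are eventually equal to $*$ and carries the box topology. Countable direct sums of locally convex spaces are examples. In \cite{BR12} a pointed space is called {\em $lz$-pointed} if it is locally compact and $*$ is not isolated, or if $\{*\}$ is a strong $Z$-set in it.

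\begin{theorem}[Banakh--Repov\v s]\label{t:BR}
Suppose that every finite product $\prod_{i\le n}X_i$ is homeomorphic to (an open subset of) a Hilbert space and that infinitely many spaces $X_n$ are $lz$-pointed. Then $\cbox_{n\in\w}X_n$ is homeomorphic to (an open subset of) an LF-space.
\end{theorem}

They conjectured \cite[Conjecture 1.4]{BR12} that the second assumption is superfluous. Our first result proves this.

\begin{theorem}\label{t:box}
Let $(X_n)_{n\in\w}$ be pointed spaces all of whose finite products $\prod_{i\le n}X_i$ are homeomorphic to (open subsets of) Hilbert spaces. Then $\cbox_{n\in\w}X_n$ is homeomorphic to (an open subset of) an LF-space.
\end{theorem}

A second obstacle, pointed out in \cite{BR12} and \cite{BMRSY}, is that no Open Embedding Theorem was available for LF-manifolds. By an {\em $E$-manifold} we mean a paracompact space that is locally homeomorphic to $E$. Such manifolds are well understood when $E$ is an infinite-dimensional Hilbert space \cite{AS}, \cite{Sch}, \cite{HS} or $\IR^\infty$ \cite{Hei}, \cite{Sak84}. For the remaining LF-spaces the closest results known to us are those of Mine and Sakai on {\em open subsets}. They proved in \cite{MS} that every open subset of $l_2(\kappa)\times\IR^\infty$ is the product of an $l_2(\kappa)$-manifold and $\IR^\infty$, and hence is determined by its homotopy type. In \cite{MS2} they obtained a triangulation theorem for open subsets of the other standard LF-spaces. We treat arbitrary manifolds.

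\begin{theorem}\label{t:man}
Let $E$ be a standard LF-space and let $M,M'$ be $E$-manifolds.
\begin{enumerate}
\item {\rm(Stability)} $M\times E\cong M$.
\item {\rm(Open Embedding)} $M$ is homeomorphic to an open subset of $E$ if and only if $\dens M\le\dens E$. This inequality holds if $M$ is connected.
\item {\rm(Classification)} Every homotopy equivalence $M\to M'$ is homotopic to a homeomorphism.
\end{enumerate}
\end{theorem}

Here $\dens$ denotes the density. The main tool is the following counterpart of Toru\'nczyk's Factor Theorem \cite{Tor74}. No uniformity condition is imposed on the retractions.

\begin{theorem}\label{t:factor}
If $X$ is a retract of (an open subset of) a standard LF-space $E$, then $X\times E$ is homeomorphic to (an open subset of) $E$.
\end{theorem}

These two theorems give a characterization that involves neither towers nor uniformities.

\begin{corollary}\label{c:char}
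A space $X$ is homeomorphic to (an open subset of) a standard LF-space $E$ if and only if
\begin{enumerate}
\item $X$ is homeomorphic to a retract of (an open subset of) $E$, and
\item each point of $X$ has an open neighborhood homeomorphic to the product of $E$ and some space.
\end{enumerate}
\end{corollary}

We do not know how to replace the second condition by a general position property in the spirit of \cite{Tor81}.

Now we turn to towers $X_0\subset X_1\subset\cdots$ of uniform spaces. The {\em uniform direct limit} $\ulim X_n$ is their union with the finest uniformity for which all inclusions are uniformly continuous. We write $B(A,U)$ for the $U$-neighborhood of a set or a point $A$, and call the sets containing some $B(A,U)$ {\em uniform neighborhoods} of $A$. The next notion comes from \cite{BR12}.

\begin{definition}\label{d:comp}
A subset $A$ of a uniform space $X$ is {\em $C$-complemented}, where $C$ is a pointed space, if some homeomorphism $\gamma:A\times C\to X$ has these two properties:
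\begin{enumerate}
\item $\gamma(A\times V)$ is a uniform neighborhood of $A$ whenever $V$ is a neighborhood of $*$;
\item every entourage $U$ admits a neighborhood $V$ of $*$ with $\gamma(\{a\}\times V)\subset B(a,U)$ for all $a\in A$.
\end{enumerate}
It is {\em locally complemented} if, for some $C$, it is $C$-complemented in one of its open uniform neighborhoods.
\end{definition}

The criterion \cite[Theorem 1.6]{BR12} requires $lz$-pointed complements. For local complements its conclusion is only local, unless the uniformities are metrizable, the spaces $X_n$ are homeomorphic to Hilbert spaces, and the distinguished points are strong $Z$-sets. For towers of infinite-dimensional manifolds we remove all these restrictions.

\begin{theorem}\label{t:udl}
Let $(X_n)_{n\in\w}$ be a tower of non-empty uniform spaces. Suppose that each $X_n$ is a manifold modeled on an infinite-dimensional Hilbert space $H_n$ and is locally complemented in $X_{n+1}$. Put $E=H_m$ if, for some $m$, the set $X_n$ is open in $X_{n+1}$ for all $n\ge m$, and $E=\bigoplus_{n\in\w}H_n$ otherwise. Then $X=\ulim X_n$ is
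\begin{enumerate}
\item an $E$-manifold;
\item homeomorphic to an open subset of $E$ if and only if $\dens X\le\dens E$, in particular if $X$ is connected or each $X_n$ is homeomorphic to an open subset of $H_n$;
\item homeomorphic to $E$ if and only if it is contractible, in particular if each $X_n$ is homeomorphic to $H_n$.
\end{enumerate}
\end{theorem}

This also eliminates the hypothesis on $Z$-points from the criterion for groups in \cite{BMRSY}. As there, a topological group $G=\bigcup_{n\in\w}G_n$ carries the {\em strong topology} with respect to a tower of subgroups if $\bigcup_nU_0\cdots U_n$ is a neighborhood of the unit for any neighborhoods $U_n\subset G_n$ of the unit.

\begin{corollary}\label{c:group}
Let $G$ carry the strong topology with respect to a tower of Polish ANR-groups $G_n$ such that the maps $G_{n+1}\to G_{n+1}/G_n$ are locally trivial bundles. If some $G_n$ is not locally compact and infinitely many quotients $G_{n+1}/G_n$ are not discrete, then $G$ is homeomorphic to an open subset of $l_2\times\IR^\infty$.
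\end{corollary}

Section~\ref{s:pre} contains preliminaries. In Section~\ref{s:iter} we show that every map defined on a subset of an LF-space has a local uniformity property, which lets us control its iterations. This is used in Section~\ref{s:factor} to prove a fiberwise form of Theorem~\ref{t:factor}. Section~\ref{s:stab} deals with stability, and Theorem~\ref{t:man} is proved in Section~\ref{s:man}. Theorem~\ref{t:box} is proved in Section~\ref{s:box}, which is independent of Sections~\ref{s:iter}--\ref{s:man}, and Theorem~\ref{t:udl} in Section~\ref{s:udl}.

\section{Hilbert manifolds and standard LF-spaces}\label{s:pre}

We shall use the following classical facts about $H=l_2(\kappa)$, $\kappa\ge\w$. General references are \cite{BP} and \cite{Sak20}.
\begin{enumerate}
\item[(H1)] The closed unit ball and the unit sphere of $H$ are homeomorphic to $H$. So is every infinite-dimensional Fr\'echet space of density $\kappa$ \cite{Tor81}, \cite{Tor85}.
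\item[(H2)] An $H$-manifold that is connected or has density $\le\kappa$ is homeomorphic to an open subset of $H$. A contractible one is homeomorphic to $H$ \cite{HS}.
\item[(H3)] If $X$ is a completely metrizable ANR of density $\le\kappa$, then $X\times H$ is an $H$-manifold \cite{Tor74}.
\item[(H4)] For an $H$-manifold $M$ and an open cover $\mathcal U$ of $M$, the projection $M\times H\to M$ is $\mathcal U$-near to a homeomorphism \cite{AS}, \cite{Sch}.
\item[(H5)] Any two homotopic embeddings of a compact space into an $H$-manifold differ by a homeomorphism of the manifold \cite{AM}, \cite{Chap}.
\end{enumerate}

Until the end of Section~\ref{s:man} we fix a standard LF-space $E=\bigoplus_{n\in\w}H_n$, where $H_n=l_2(\kappa_n)$. Its density is $\kappa=\sup_n\kappa_n$. We write $v(n)$ for the coordinates of $v\in E$ and put
$$\|v\|=\max_n\|v(n)\|,\qquad E_n=H_0\oplus\dots\oplus H_n.$$
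A {\em box} with {\em radii} $\e_n>0$ is the set $\{v\in E:\|v(n)\|<\e_n\text{ for all }n\}$. Boxes form a base at zero. Regrouping the summands shows that $E\times\IR$, $E\times E$ and $\bigoplus_{k\in\w}E$ are isomorphic to $E$. By homogeneity, $\cbox_nF_n\cong E$ for any pointed spaces $F_n\cong H_n$.

\begin{lemma}\label{l:diag}
For any boxes $V_k$, $k\in\w$, there are a box $V$ and numbers $\delta_k>0$ such that $V\subset E_k+V_k$ and $\{v\in V:\|v\|<\delta_k\}\subset V_k$ for all $k$.
\end{lemma}

\begin{proof}
If $V_k$ has radii $\e_{k,n}$, give $V$ the radii $\min_{k\le n}\e_{k,n}$ and put $\delta_k=\min_{n\le k}\e_{k,n}$.
\end{proof}

\begin{lemma}\label{l:para}
Let $X=\bigcup_{n\in\w}X_n$. If for each $n$ some continuous pseudometric $d_n$ on $X$ induces the topology of $X_n$, then $X$ is paracompact.
\end{lemma}

\begin{proof}
Let $\mathcal U$ be an open cover and $\mathcal B_n$ a $\sigma$-locally finite base of $(X,d_n)$. Consider those $B\in\mathcal B_n$ for which $B\cap X_n$ lies in some $U_B\in\mathcal U$. The sets $B\cap U_B$, taken for all $n$, form a $\sigma$-locally finite open refinement of $\mathcal U$. Now apply \cite[5.1.11]{En}.
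\end{proof}

Thus all subspaces of $E$ are paracompact. They are perfectly normal, being countable unions of closed metrizable subspaces. An $E$-manifold has a locally finite closed cover by copies of subspaces of $E$, so it is hereditarily paracompact as well.

A map between spaces equipped with projections to a space $P$ is said to be {\em over $P$} if it commutes with these projections.

\section{Iterations of maps in LF-spaces}\label{s:iter}

The point of the first lemma is that the box $W$ depends neither on $n$ nor on $U$.

\begin{lemma}\label{l:tame}
Let $0\in Y\subset E$ and let $f:Y\to E$ be a map with $f(0)=0$. There is a box $W$ with the following property. For every $n$ there is $m\ge n$ such that each box $U$ admits a box $U'$ with
$$f\big(Y\cap W\cap(E_n+U')\big)\subset E_m+U.$$
\end{lemma}

\begin{proof}
Call a set $S\subset E$ {\em tame} if there is $m$ such that each box $U$ admits a box $U'$ with $f(Y\cap(S+U'))\subset E_m+U$. The set $\{0\}$ is tame by continuity.

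Let $S$ be tame, with a corresponding number $m$. Fix $n$ and let $B_j$ be the open $1/j$-ball of $H_n$. We claim that $S+B_j$ is tame for some $j\ge1$. Otherwise there are boxes $U_j$ such that
$$f\big(Y\cap(S+B_j+U')\big)\not\subset E_{m+j}+U_j\quad\text{for all $j\ge1$ and all boxes $U'$}.$$
By Lemma~\ref{l:diag} some box $U$ lies in all the sets $E_j+U_j$. Choose a box $U'$ with $f(Y\cap(S+2U'))\subset E_m+U$, and then $j$ with $B_j\subset U'$. Since $E_m+U\subset E_{m+j}+U_j$, we get a contradiction.

Applying the claim for $n=0,1,\dots$ in turn, we obtain a box $W$ all of whose sections $W\cap E_n$ are tame. It remains to note that $W\cap(E_n+U')\subset(W\cap E_n)+U'$ for every box $U'$.
\end{proof}

\begin{lemma}\label{l:drift}
Let $Y\subset E$, let $f:Y\to E$ be a map with a fixed point $x^*$, and let $O$ be a box. There are a box $V$ and numbers $\delta_k>0$ with the following property. If $x_0\in x^*+V$ and for all $k\ge1$
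$$w_k\in V,\quad x_{k-1}+w_k\in Y,\quad x_k=f(x_{k-1}+w_k),\quad\|x_k-x_{k-1}\|<\delta_k,$$
then $x_k\in x^*+O$ for all $k$.
\end{lemma}

\begin{proof}
We can assume that $x^*=0$, that the radii $\e_j$ of $O$ do not increase, and that $2O$ lies in the box $W$ from Lemma~\ref{l:tame}.

Fix $k\ge1$. Put $n_0=k$ and for $1\le i\le k$ let $n_i$ be the number which Lemma~\ref{l:tame} assigns to $n_{i-1}$. Choose boxes $\frac12O=U_k\supset U_{k-1}\supset\dots\supset U_0$ with
$$f\big(Y\cap W\cap(E_{n_{i-1}}+2U_{i-1})\big)\subset E_{n_i}+U_i,$$
and put $V_k=U_0$ and $N_k=n_k$. If $x_0,w_1,\dots,w_k\in E_k+V_k$ and $x_{i-1}+w_i\in W$ for $1\le i\le k$, then induction gives $x_i\in E_{n_i}+U_i$. In particular,
\begin{equation}\label{e:tail}
x_k\in E_{N_k}+\tfrac12O.
\end{equation}

Take a box $V\subset\frac12O$ contained in all the sets $E_k+V_k$, and put $\delta_k=2^{-k-1}\e_{N_k}$. Let $(x_k)$ be as in the statement, and suppose that $x_0,\dots,x_{k-1}\in O$. Then $x_{i-1}+w_i\in W$ for $1\le i\le k$, so \eqref{e:tail} holds for each of the indices $1,\dots,k$. Fix a coordinate $j$, and let $i\le k$ be the largest index such that $i=0$ or $N_i<j$. Then $\|x_i(j)\|<\e_j/2$. For $i<l\le k$ we have $j\le N_l$ and hence $\delta_l\le2^{-l-1}\e_j$. Therefore
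$$\|x_k(j)\|\le\|x_i(j)\|+\sum_{i<l\le k}\delta_l<\e_j,$$
and so $x_k\in O$.
\end{proof}

\section{Fiberwise retracts of LF-spaces}\label{s:factor}

The plan of this section follows Toru\'nczyk \cite{Tor74}: a retraction is made regular by a change of metric, and the retract is then absorbed by an infinite sum. Lemma~\ref{l:drift} is what makes this work for the box topology. We begin with products of balls, where the retraction is already regular.

\begin{lemma}\label{l:balls}
Let $\beta_n:Q\to[0,\infty)$, $n\in\w$, be maps on a space $Q$, and let
$$K_q=\{x\in E:\|x(n)\|\le\beta_n(q)\text{ for all }n\}.$$
There are homeomorphisms $\Theta_q:K_q\times E\to E$, $q\in Q$, such that
\begin{enumerate}
\item $(q,x,u)\mapsto(q,\Theta_q(x,u))$ is a homeomorphism onto $Q\times E$;
\item $\Theta_q(0,0)=0$, and the families $\{\Theta_q\}$ and $\{\Theta_q^{-1}\}$ are equicontinuous at zero;
\item $\Theta_q(0,u)=u$ whenever $K_q=\{0\}$.
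\end{enumerate}
\end{lemma}

\begin{proof}
Let $r_q:E\to K_q$ be the coordinatewise nearest point retraction. It is $1$-Lipschitz in each coordinate and fixes zero, and $r_q(a)$ is continuous in $(q,a)$. We replace the second factor and the range of $\Theta_q$ by the isomorphic space $\bigoplus_{k\in\w}E$. For $x\in K_q$ and $u=(u_k)$ put $x_{-1}=0$ and
$$a_k=x+u_k,\qquad x_k=r_q(a_k),\qquad w_k=a_k-x_{k-1},\qquad\Theta_q(x,u)=(w_k).$$
Conversely, a finitely supported sequence $(w_k)$ determines $a_k=w_k+x_{k-1}$ and $x_k=r_q(a_k)$ recursively. These two sequences are eventually equal to one point $x\in K_q$, and $u_k=a_k-x$. So $\Theta_q$ is bijective.

The Lipschitz property gives $\|x_k(n)-x_{k-1}(n)\|\le\|w_k(n)\|$ and
\begin{gather*}
\|w_k(n)\|\le\|u_k(n)\|+\|u_{k-1}(n)\|\quad(k\ge1),\\
\|x(n)-x_{k-1}(n)\|\le\sum_{i\ge k}\|w_i(n)\|,\qquad\|u_k(n)\|\le2\sum_{i\ge k}\|w_i(n)\|\quad(k\ge0).
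\end{gather*}
Together with $w_0=x+u_0$, this proves (2). Each $w_k$ is continuous in $(q,x,u)$, and each of $a_k,x_k$ is continuous in $(q,w)$. Near any given point the estimates control $x-x_k$ and all the terms with large indices $k$. This proves (1), and (3) is clear.
\end{proof}

\begin{theorem}\label{t:fib}
Let $P\subset E$ and let $r:P\times E\to X$ be a retraction over $P$. Then $X\times E$ is homeomorphic to $P\times E$ over $P$.
\end{theorem}

\begin{proof}
Put $Y=P\times E$. For $y=(p,a)$ and $v\in E$ we write $y+v=(p,a+v)$, so the difference of two points in the same fiber is a vector of $E$. Let $Z=[0,\infty)\times E$, with distinguished point $0=(0,0)$. Since $[0,\infty)\times H_0\cong H_0$, we have $Z\cong E$ and $\cbox_{k\in\w}Z\cong E$.

\begin{claim}\label{cl:gauge}
There are a continuous pseudometric $d$ on $Y$ and maps $N:Y\times E\to[0,\infty)$ and $\beta_n:Y\times[0,\infty)\to[0,\infty)$ such that
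\begin{enumerate}
\item[(a)] $d(r(y),r(y'))\le d(y,y')$ and $d(y,y+v)\ge\min\{1,\|v\|\}$;
\item[(b)] $N(y,v)\le t$ if and only if $\|v(n)\|\le\beta_n(y,t)$ for all $n$;
\item[(c)] for each integer $i\ge1$, the inequality $N(y,v)\le1/i$ implies $d(y,y+v)\le3\cdot2^{-i}$, and $d(y,y+v)<2^{-i-1}$ implies $N(y,v)\le1/i$.
\end{enumerate}
\end{claim}

\begin{proof}
We construct continuous pseudometrics $\rho_i\le1$ on $Y$ and maps $g^i_n:Y\to[1,\infty)$ by induction. Start with $g_n^{-1}\equiv1$ and $\rho_0((p,a),(p',a'))=\min\{1,\|a-a'\|\}$. Given $\rho_0,\dots,\rho_i$, put
$$d_i(y,y')=\max_{j\le i}\max\{\rho_j(y,y'),\rho_j(r(y),r(y'))\}.$$
By paracompactness there are a locally finite open cover $\{G_\alpha\}$ of $Y$ and boxes $V_\alpha$, with radii $\e_{\alpha,n}$, such that $d_i(y,y+v)\le2^{-i}$ for $y\in G_\alpha$ and $v\in V_\alpha$. Take maps $\lambda_\alpha:Y\to\II$ supported in $G_\alpha$ with $\max_\alpha\lambda_\alpha\equiv1$, and put
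$$g^i_n=g^{i-1}_n+\sum_\alpha2\lambda_\alpha/\e_{\alpha,n},\qquad\|v\|_{y,i}=\max_ng_n^i(y)\|v(n)\|.$$
Every point has a single neighborhood on which each of the functions $g_n^i$, $n\in\w$, is bounded. Hence $\|v\|_{y,i}$ is continuous in $(y,v)$. By construction,
\begin{equation}\label{e:one}
\|v\|_{y,i}\le1\ \Longrightarrow\ d_i(y,y+v)\le2^{-i}.
\end{equation}
Next, cover $Y$ by open sets so small that $\|v\|_{y,i}\le1/(i+1)$ whenever $y$ and $y+v$ lie in one of them. By paracompactness this cover is refined by the open unit balls of a continuous pseudometric $\rho_{i+1}\le1$. Thus
\begin{equation}\label{e:two}
\rho_{i+1}(y,y+v)<1\ \Longrightarrow\ \|v\|_{y,i}\le1/(i+1).
\end{equation}

The pseudometric $d=\sum_{i\in\w}2^{-i}d_i$ satisfies (a). Define $g_n^s$ for real $s\ge0$ by linear interpolation, and $\|v\|_{y,s}$ accordingly. Put $\beta_n(y,0)=0$ and $\beta_n(y,t)=t/g_n^{1/t}(y)\le t$ for $t>0$. For $v\ne0$ the function $t\mapsto\|v\|_{y,1/t}-t$ is continuous, strictly decreasing, and changes sign on $(0,\infty)$. Let $N(y,v)$ be its zero, and let $N(y,0)=0$. For $t>0$ the conditions $N(y,v)<t$ and $N(y,v)>t$ are equivalent to $\|v\|_{y,1/t}<t$ and $\|v\|_{y,1/t}>t$, respectively. So $N$ is continuous and (b) holds. Finally, (c) follows from \eqref{e:one}, \eqref{e:two} and $d_0\le d_1\le\dots\le1$.
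\end{proof}

Apply Lemma~\ref{l:balls} to $Q=Y\times[0,\infty)$ and the maps $\beta_n$. For $y\in Y$ define $\chi_y:E\times Z\to Z$ by
$$\chi_y\big(v,(t,u)\big)=\big(t',\Theta_{(y,t')}(v,u)\big),\quad\text{where }t'=t+N(y,v).$$
By (b), the map $(y,v,z)\mapsto(y,\chi_y(v,z))$ is a homeomorphism of $Y\times E\times Z$ onto $Y\times Z$, and $\chi_y(0,0)=0$.

Consider two kinds of conditions on a sequence of triples $(y_k,v_k,z_k)$:
\begin{enumerate}
\item[(A)] $\chi_{y_k}(v_k,z_k)\in O_k$ for all $k$;
\item[(B)] $v_k\in V$, $z_k\in O'_k$ and $d(y_k,y_k+v_k)<\delta_k$ for all $k$.
\end{enumerate}
Here $O_k,O_k'$ are neighborhoods of zero in $Z$, $\delta_k>0$, and $V$ is a box. {\em Every condition of either kind is implied by a suitable condition of the other kind.} If $V$ is allowed to depend on $k$, this follows from (c) and Lemma~\ref{l:balls}(2). That one box suffices follows from (a) and Lemma~\ref{l:diag}.

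Now we define a function $\Phi:X\times\cbox_kZ\to P\times\cbox_kZ$ over $P$. Given $x\in X$ lying over $p\in P$ and $\xi=(\xi_k)$, put $x_{-1}=r(p,0)$ and
\begin{gather*}
(v_k,z_k)=\chi_x^{-1}(\xi_k),\qquad a_k=x+v_k,\qquad x_k=r(a_k),\\
w_k=a_k-x_{k-1},\qquad\zeta_k=\chi_{x_{k-1}}(w_k,z_k),\qquad\Phi(x,\xi)=(p,\zeta).
\end{gather*}
If $\xi_k=0$ for $k\ge m$, then $\zeta_k=0$ for $k>m$. Conversely, $(p,\zeta)$ determines $w_k,z_k,a_k,x_k$ recursively. If $\zeta_k=0$ for $k>m$, then $a_k=x_k=x_m$ and $z_k=0$ for $k>m$. This determines $x=x_m$ and $\xi$. Thus $\Phi$ is a bijection, and the next two claims complete the proof.

\begin{claim}
The function $\Phi$ is continuous.
\end{claim}

\begin{proof}
Fix a point $(x^*,\xi^*)$ with $\xi_k^*=0$ for $k\ge m$. Each $\zeta_k$ is continuous in $(x,\xi)$. So it suffices to show that a given condition (B) on $(x_{k-1},w_k,z_k)_{k>m}$ holds near this point. For $k>m$ we have
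$$w_k=(x+v_k)-r(x+v_{k-1}),\qquad d(x_{k-1},a_k)\le d(x,a_{k-1})+d(x,a_k),$$
where the inequality follows from (a). Since $r$ is continuous at $x^*$, the given condition holds if $x$ is close to $x^*$ and $(x,v_k,z_k)_{k\ge m}$ satisfies a suitable condition (B). The latter is implied by a condition (A) on $(\xi_k)_{k\ge m}$.
\end{proof}

\begin{claim}
The function $\Phi^{-1}$ is continuous.
\end{claim}

\begin{proof}
Fix a point $(p^*,\zeta^*)=\Phi(x^*,\xi^*)$ with $\zeta^*_k=0$ for $k>m$. Each of $a_k,z_k,x_k$ is continuous in $(p,\zeta)$. At our point $x_m=x^*$ and $\xi^*_k=0$ for $k>m$. Any prescribed condition (B) on $(x_{k-1},w_k,z_k)_{k>m}$ holds near our point. If its constants $\delta_k$ are less than $1$, then (a) gives
$$\|x_k-x_{k-1}\|\le d(x_{k-1},x_k)\le d(x_{k-1},a_k)<\delta_k\quad(k>m).$$
Apply Lemma~\ref{l:drift} to the map $r$ on the subset $Y$ of the standard space $E\times E$, and to the sequence $x_m,x_{m+1},\dots$. It shows that for any neighborhood of $x^*$, all the points $x_k$, $k\ge m$, lie in this neighborhood when $(p,\zeta)$ is close enough to $(p^*,\zeta^*)$.

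In particular their eventual value $x$ is continuous at $(p^*,\zeta^*)$, and hence so is each $\xi_k=\chi_x(a_k-x,z_k)$. Moreover, for $k>m$,
$$v_k=w_k+(x_{k-1}-x),\qquad d(x,a_k)\le2\sum_{i\ge k}\delta_i.$$
Consequently any prescribed condition (B) on $(x,v_k,z_k)_{k>m}$ holds near $(p^*,\zeta^*)$. Then so does any prescribed condition (A) on $(\xi_k)_{k>m}$.
\end{proof}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:factor}]
For a retract of $E$, apply Theorem~\ref{t:fib} with $P$ a singleton.

Let $r:O\to X$ be a retraction of an open set $O\subset E$. Write $O=\{f>0\}$ for a map $f:E\to\II$. The graph of $1/f$ on $X$ is closed in $E\times\IR\cong E$ and is a retract of $O\times\IR$. So we can assume that $X$ is closed in $E$.

Take a map $\mu:E\to\II$ supported in $O$ and equal to $1$ on an open set $O'\supset X$. Take also a map $\varphi:E\to[0,2]$ with $\varphi^{-1}(0)=X$ and $\varphi=2$ outside $O'$. The homotopy $D_t(a)=a+t\mu(a)(r(a)-a)$, extended by the identity outside $O$, fixes $X$. Hence
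$$R(a,t)=\begin{cases}(D_{t/\varphi(a)}(a),0)&\text{if }t<\varphi(a),\\(r(a),t-\varphi(a))&\text{if }t\ge\varphi(a)\end{cases}$$
is a continuous retraction of $E\times\II$ onto $T=(E\times\{0\})\cup(X\times\II)$. Thus $T$ is a retract of $E\times\IR\cong E$, and so $T\times E\cong E$. The space $X\times E\cong X\times(0,1)\times E$ is open in $T\times E$.
\end{proof}

A map $q:G\to P$ is {\em shrinkable} if it has a section $\sigma$ such that $\sigma q$ is homotopic to the identity over $P$.

\begin{corollary}\label{c:shrink}
Let $P\subset E$ and let $G\subset P\times E$ be an open set whose projection $q:G\to P$ is shrinkable. Then $G\times E\cong P\times E$ over $P$.
\end{corollary}

\begin{proof}
Let $c_t$ be a homotopy over $P$ from $c_0=\sigma q$ to the identity $c_1$. Write $G=\{f>0\}$ for a map $f:P\times E\to\II$. The map $y\mapsto(y,1/f(y))$ of $G$ into $P\times E\times\IR$ has a left inverse over $P$. Namely, for $y$ over $p$, send $(y,s)$ to $\sigma(p)$ if $sf(y)\le\frac12$, and to $c_t(y)$ with $t=\min\{1,2sf(y)-1\}$ if $sf(y)\ge\frac12$. So Theorem~\ref{t:fib} applies.
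\end{proof}

\section{Stability}\label{s:stab}

In this section we adapt the insertion of coordinates of Anderson and Schori \cite{AS}, \cite{Sch}. We work in the space $F=\bigoplus_{n\in\w}H_n^\w$, where the powers carry the product topology. By (H1), $F\cong E$. A point $x\in F$ has coordinates $x(n)\in H_n^\w$ and $x(n,i)\in H_n$.

Let $H$ be a Hilbert space. For $t=j+\theta$, where $j\in\w$ and $\theta\in\II$, put $c=\cos\frac{\pi\theta}2$, $s=\sin\frac{\pi\theta}2$, and define an isomorphism $\iota_t:H^\w\times H\to H^\w$ by
$$\iota_t(x,v)=(x_0,\dots,x_{j-1},\ sx_j+cv,\ sv-cx_j,\ -x_{j+1},-x_{j+2},\dots).$$
The two definitions at integer values of $t$ agree. The map $\iota_t$ preserves the coordinates $x_i$ with $i+1\le t$. Both $\iota_t$ and $\iota_t^{-1}$ are jointly continuous in $t$ and the argument, and they are equicontinuous when $t$ runs over a bounded interval.

Call a map $\tau:F\to[1,\infty]$ a {\em stopping function} for the open set $\{\tau<\infty\}$ if $\tau(y)=\tau(x)$ whenever $y$ differs from $x$ only in coordinates $(0,i)$ with $i+1>\tau(x)$. The minimum of two stopping functions is again one. Indeed, let $\tau(x)\le\tau'(x)$ and let $y$ be as above. If $\tau'(y)<\tau(x)$, then the stopping property of $\tau'$ at $y$ gives $\tau'(x)=\tau'(y)<\tau(x)$, a contradiction.

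\begin{lemma}\label{l:stop}
Every open set $D\subset F$ has a stopping function. Moreover, there are maps $m_n:D\to[1,\infty)$, $n\in\w$, such that
\begin{enumerate}
\item if $x\in D$, $y\in F$, and $y(n,i)=x(n,i)$ whenever $i+1\le m_n(x)$, then $y\in D$ and $m_n(y)=m_n(x)$ for all $n$;
\item every point of $D$ has a single neighborhood on which each $m_n$ is bounded.
\end{enumerate}
\end{lemma}

\begin{proof}
For integers $j,l\ge1$ and a sequence $k=(k_n)$ of positive integers, consider the projection and the continuous seminorm
$$\pi_{j,l}(x)=(x(n,i))_{n<j,\,i<l},\qquad q_{j,k}(x)=\max_{n\ge j}\,\max_{i<k_n}\,k_n\|x(n,i)\|.$$
Call an open set $G$ in the metric space $\pi_{j,l}(F)$ {\em admissible} if for some sequence $k^G$
$$\{x\in F:\pi_{j,l}(x)\in G,\ q_{j,k^G}(x)<1\}\subset D.$$
For each $x\in D$ there are $j,l$ such that $x(n)=0$ for $n\ge j$ and $\pi_{j,l}(x)$ lies in an admissible set. Admissibility passes to open subsets, and to preimages when $l$ is increased. Metric spaces have $\sigma$-discrete bases. Hence countably many discrete families of admissible sets suffice, and we can arrange that they have distinct indices $l$.

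We thus obtain, for each $l\ge1$, a projection $\pi_l=\pi_{j_l,l}$ and a discrete, possibly empty, family $\G_l$ of admissible sets in its range. For every $x\in D$ there is $l$ such that $\pi_l(x)\in\bigcup\G_l$ and $x(n)=0$ for $n\ge j_l$. For $G\in\G_l$ choose maps $f_G,\eta_G:\pi_l(F)\to\II$ such that $G=\{f_G>0\}$, $\eta_G|G\equiv1$, and the supports of the maps $\eta_G$ form a discrete family. Put
\begin{align*}
\lambda_l(x)&=\sum_{G\in\G_l}f_G(\pi_l(x))\max\{0,1-q_{j_l,k^G}(x)\},\\
k^l_n(x)&=\sum_{G\in\G_l}\eta_G(\pi_l(x))\,k^G_n,\qquad\tau(x)=\inf_{l\ge1}\Big(l+\frac1{\lambda_l(x)}\Big),
\end{align*}
where $1/0=\infty$. The $l$-th term of the infimum is at least $l+1$. Hence $\tau$ is continuous, $D=\{\tau<\infty\}$, and
\begin{equation}\label{e:stop}
\tau(y)=\tau(x)\quad\text{if }\lambda_l(y)=\lambda_l(x)\text{ for all $l$ with }l+1\le\tau(x).
\end{equation}
Since $\lambda_l$ does not depend on the coordinates $(0,i)$ with $i\ge l$, the map $\tau$ is a stopping function.

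For $x\in D$ put
$$m_n(x)=\tau(x)+\sum_{l<\tau(x)}\min\{1,\tau(x)-l\}\,k_n^l(x).$$
These functions are continuous and satisfy (2). Let $x,y$ be as in (1). For $l\le\tau(x)$ we have $\pi_l(y)=\pi_l(x)$, and so $k_n^l(y)=k_n^l(x)$. If $l+1\le\tau(x)$ and $\pi_l(x)\in G\in\G_l$, then $m_n(x)\ge k_n^G$ for all $n$. It follows that $\lambda_l(y)=\lambda_l(x)$ whenever $l+1\le\tau(x)$. Now (1) follows from \eqref{e:stop}.
\end{proof}

Open subsets of $E$ are stable by the results of \cite{MS} and \cite{MS2}. We need a version that preserves a real coordinate.

\begin{lemma}\label{l:open}
Every open set $D\subset\IR\times E$ is homeomorphic to $D\times E$ over $\IR$.
\end{lemma}

\begin{proof}
Identify $\IR\times E$ with $F$ so that the real coordinate becomes a function of $x(0,0)$. Take the maps $m_n$ from Lemma~\ref{l:stop} and define
$$h(x,v)(n)=\iota_{m_n(x)}(x(n),v(n)).$$
By Lemma~\ref{l:stop}(1), $h$ is a bijection of $D\times E$ onto $D$, whose inverse is $y\mapsto\big(\iota^{-1}_{m_n(y)}(y(n))\big)_n$. Both are continuous in each coordinate. They are continuous in the box topology by Lemma~\ref{l:stop}(2) and the equicontinuity of the maps $\iota_t^{\pm1}$. Since $m_0\ge1$, the coordinate $x(0,0)$ is preserved.
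\end{proof}

\begin{lemma}\label{l:two}
Let a normal space $M$ be the union of two open sets $U,V$ that are homeomorphic to open subsets of $E$. Then $M\cong M\times E$.
\end{lemma}

\begin{proof}
First we absorb a single line.

\begin{claim}\label{cl:line}
$M\cong M\times\IR$.
\end{claim}

\begin{proof}
For an open subset $D$ of a space $X$, let $X_D=(X\setminus D)\cup(D\times H_0)$ be the reduced product. Its topology is generated by the open subsets of $D\times H_0$ and the preimages of open subsets of $X$. For a stopping function $\tau$ of $D\subset F$, define $h_\tau:F_D\to F$ to be the identity on $F\setminus D$ and
$$h_\tau(x,v)=\big(\iota_{\tau(x)}(x(0),v),x(1),x(2),\dots\big)\quad\text{on }D\times H_0.$$
By the stopping property, $h_\tau$ maps $D\times H_0$ homeomorphically onto $D$. Only the coordinates $(0,i)$ with $i+1>\tau$ are changed, and $\tau$ tends to $\infty$ at the points of $F\setminus D$. So $h_\tau$ is a homeomorphism.

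Choose an open cover $\{U',V'\}$ of $M$ with $\overline{U'}\subset U$ and $\overline{V'}\subset V$. Regard $U$ as an open subset of $F$. We get a homeomorphism $U_{U'}\to U$, which extends by the identity to a homeomorphism $M_{U'}\to M$.

Now regard $V$ as an open subset of $F$. Take stopping functions $\tau$ for $U'\cap V$ and $\tau'$ for $V'$. Then $\sigma=\min\{\tau,\tau'\}$ is a stopping function for $V$, and $\sigma=\tau$ outside $V'$. So the homeomorphism $h_\sigma^{-1}h_\tau:V_{U'\cap V}\to V\times H_0$ is the identity on $(V\setminus V')\times H_0$. It extends by the identity to a homeomorphism $M_{U'}\to M\times H_0$. Thus $M\cong M\times H_0$, and the claim follows because $H_0\cong H_0\times\IR$.
\end{proof}

The extra line provides a function which is a coordinate in both charts. Take a map $\lambda:M\to[-3,3]$ equal to $3$ outside $U$ and to $-3$ outside $V$. By Claim~\ref{cl:line}, the band
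$$S=\{(x,s)\in M\times\IR:|s-\lambda(x)|<1\}$$
is homeomorphic to $M$. Its parts $S_1=\{s<2\}$ and $S_2=\{s>-2\}$ are open subsets of $U\times\IR$ and $V\times\IR$, respectively. By Lemma~\ref{l:open}, $S_i\cong S_i\times E$ over $\IR$. We combine these two product structures by a device reminiscent of the absorption theorems for $C_0(X)$-algebras \cite{HRW}.

Choose a map $\mu_1:\IR\to\II$ equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$, and put $\mu_2(s)=\mu_1(-s)$. Let
$$C_i=\{(s,v)\in\IR\times E:\|v\|\le\mu_i(s)\},$$
and write $\times_\IR$ for the fiber product over $\IR$. Lemma~\ref{l:balls} gives a homeomorphism $C_i\times E\to\IR\times E$ over $\IR$ which is the natural identification where $\mu_i=0$. Applying it to the factor $E$ of $S_i\cong S_i\times E$, we get a homeomorphism $S_i\times_\IR C_i\to S_i$ over $\IR$ with the same property. It therefore extends to a homeomorphism $S\times_\IR C_i\to S$ over $\IR$. Hence
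$$S\cong S\times_\IR C_2\cong S\times_\IR C_1\times_\IR C_2.$$

Over each of the half-lines $(-\infty,0]$ and $[0,\infty)$, one of the spaces $C_i$ is a product with the fiber $\{v:\|v\|\le1\}$. This fiber is homeomorphic to $E$ by (H1). By Lemma~\ref{l:balls}, the space $C_1\times_\IR C_2$ is then a product with fiber $E$ over each half-line. Composing one trivialization with a fixed homeomorphism of $E$, we make the two agree over $0$. So $C_1\times_\IR C_2\cong\IR\times E$ over $\IR$, and $S\cong S\times E$.
\end{proof}

\section{Proof of Theorem~\ref{t:man}}\label{s:man}

\begin{lemma}\label{l:glue}
A space $M=U\cup V$ as in Lemma~\ref{l:two} is homeomorphic to an open subset of $E$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:two} and Theorem~\ref{t:factor}, it suffices to embed $M$ as a retract of an open subset of $\IR\times E\times E$. Let $\varphi:U\to E$ and $\psi:V\to E$ be open embeddings. Take a map $\lambda:M\to[0,4]$ equal to $4$ outside $U$ and to $0$ outside $V$. Take maps $\alpha,\beta:M\to\II$ supported in $U$ and $V$, respectively, with $\alpha=1$ on $\{\lambda\le3\}$ and $\beta=1$ on $\{\lambda\ge1\}$. Define
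$$e(x)=(\lambda(x),\alpha(x)\varphi(x),\beta(x)\psi(x)),$$
the products being extended by zero.

Let $\theta:\IR\to\II$ be a map equal to $0$ on $(-\infty,1]$ and to $1$ on $[3,\infty)$. Consider the following three maps of the variable $(s,a,b)$:
\begin{itemize}
\item $\varphi^{-1}(a)$, defined where $s<1$ and $a\in\varphi(U)$;
\item $\psi^{-1}(b)$, defined where $s>3$ and $b\in\psi(V)$;
\item $\varphi^{-1}(c)$, defined where $b\in\psi(U\cap V)$ and the point $c=(1-\theta(s))a+\theta(s)\varphi\psi^{-1}(b)$ lies in $\varphi(U)$.
\end{itemize}
Their domains are open and cover $e(M)$, and the maps agree on the overlaps. Together they give a left inverse of $e$.
\end{proof}

\noindent{\em Open Embedding.} The condition $\dens M\le\kappa$ is clearly necessary. Assume that it holds. Let $\G$ be the family of open subsets of $M$ that are homeomorphic to open subsets of $E$. We use Michael's theorem \cite{Mic}: if an open cover of a paracompact space is closed under passing to open subsets, to unions of two members, and to unions of discrete subfamilies, then it contains the whole space.

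For $\G$ the first condition is obvious and the second is Lemma~\ref{l:glue}. For the third, note that a discrete family of non-empty open subsets of $M$ has at most $\kappa$ members. The space $E$ contains $\kappa_n$ disjoint open copies of itself for each $n$, obtained from disjoint open balls in $H_n$. Taking $\kappa_n$ copies inside the $n$-th of countably many disjoint copies, we get $\kappa$ of them. So the third condition holds, and $M\in\G$.

If $M$ is connected, take a locally finite cover by non-empty chart domains. Each has density $\le\kappa$ and therefore meets at most $\kappa$ others. By connectedness the cover has at most $\kappa$ members, so $\dens M\le\kappa$.

\smallskip\noindent{\em Stability.} The components of $M$ are open, and each is homeomorphic to an open subset of $E\cong\IR\times E$. By Lemma~\ref{l:open} there is a homeomorphism $h:M\to M\times E$. For later use, take a homeomorphism $g:E\times E\to E$ and note that the homeomorphism
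$$h^{-1}\circ(\mathrm{id}_M\times g)\circ(h\times\mathrm{id}_E):M\times E\to M$$
is homotopic to the projection, since $g$ is homotopic to the first projection.

\smallskip\noindent{\em Classification.} Working with each component separately, we can assume that $f:M\to M'$ is a homotopy equivalence between open subsets of $E$. Let $L$ be the space of maps $\ell:\II\to E$ with $\ell(0)=\ell(1)=0$, with the topology of uniform convergence. Every compact subset of $E$ lies in some $E_n$. So $L$ is the direct sum of the Banach spaces of such loops in the spaces $H_n$, and $L\cong E$ by (H1). Put
$$G=\{(x,y,\ell)\in M\times M'\times L:(1-t)f(x)+ty+\ell(t)\in M'\text{ for all }t\in\II\}.$$
This set is open both in $M\times(E\times L)$ and, after a permutation of factors, in $M'\times(E\times L)$. It is a copy of the mapping path space of $f$.

The projection $q:G\to M$ is shrinkable, as one sees by contracting the paths to their initial points. The projection $q':G\to M'$ is a Hurewicz fibration homotopic to $fq$, and so it is a homotopy equivalence. Such a fibration is shrinkable \cite[\S6]{Dold}. Corollary~\ref{c:shrink} gives homeomorphisms $M\times E\cong G\times E$ over $M$ and $G\times E\cong M'\times E$ over $M'$. Composing them with homeomorphisms $M\times E\to M$ and $M'\times E\to M'$ that are homotopic to the projections, we obtain a homeomorphism $M\to M'$ homotopic to $f$.\qed

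\begin{proof}[Proof of Corollary~\ref{c:char}]
Necessity follows from stability. Conversely, let $X$ be a retract of an open subset of $E$ and satisfy (2). Then $X$ is paracompact and $\dens X\le\kappa$. A neighborhood $U$ as in (2) satisfies $U\cong U\times E$ and is itself a retract of an open subset of $E$. By Theorem~\ref{t:factor}, $X$ is an $E$-manifold, and by Theorem~\ref{t:man} it is homeomorphic to an open subset of $E$. If $X$ is a retract of $E$, then $X\cong X\times E\cong E$.
\end{proof}

\section{Proof of Theorem~\ref{t:box}}\label{s:box}

We need the following results of Banakh and Repov\v s. They are \cite[Proposition 5.5]{BR10} and \cite[Lemmas 3.3 and 3.1]{BR12}; the last assertion is part of the construction in the latter lemma.

\begin{proposition}\label{p:BR}
\begin{enumerate}
\item For pointed uniform spaces $Y_n$, the identity map $\ulim\prod_{i\le n}Y_i\to\cbox_{n\in\w}Y_n$ is a homeomorphism.
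\item If each term $X_n$ of a tower of uniform spaces is $C_n$-complemented in $X_{n+1}$, then $\ulim X_n\cong X_0\times\cbox_{n\in\w}C_n$.
\item If each $X_n$ is $C_n$-complemented in an open uniform neighborhood in $X_{n+1}$, then for some open neighborhoods $W_n\subset C_n$ of $*$ there is an open embedding $X_0\times\cbox_{n\in\w}W_n\to\ulim X_n$. It is the identity on $X_0$ and maps $X_0\times\prod_{i<n}W_i$ into $X_n$.
\end{enumerate}
\end{proposition}

The idea is to replace the tower of finite products by an interlacing tower whose complements are Hilbert manifolds.

\begin{proposition}\label{p:box}
Let $(Y_n)_{n\in\w}$ be pointed spaces such that each $P_n=\prod_{i\le n}Y_i$ is homeomorphic to (an open subset of) an infinite-dimensional Hilbert space $H_n$. If $*$ is not isolated in $Y_n$ for infinitely many $n$, then $\cbox_{n\in\w}Y_n$ is homeomorphic to (an open subset of) $\bigoplus_{n\in\w}H_n$.
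\end{proposition}

\begin{proof}
The densities of the spaces $H_n$ do not decrease, so passing to a subsequence does not change their sum up to isomorphism. Grouping the factors, we can therefore assume that $*$ is not isolated in $Y_n$ for all $n\ge1$. Being a retract of $P_n$, the space $Y_n$ is a completely metrizable ANR of density $\le\dens H_n$. So for $n\ge1$ it contains an arc $J_n$ with end point $*$.

Fix metrics on the spaces $Y_n$ and use maximum metrics on products. For $n\ge1$ put $A_n=P_{n-1}\times J_n$. Since $A_n\subset P_n\subset A_{n+1}$, we have
$$\cbox_{n\in\w}Y_n=\ulim P_n=\ulim A_n.$$
Let $B_n$ be the closed unit ball of $H_n$, and let $C_n=Y_n\times B_n$, with distinguished point $*=(*,0)$. By (H1) and (H3), $C_n$ is an $H_n$-manifold.

\begin{claim}
For $n\ge1$ the set $A_n$ is $C_n$-complemented in $A_{n+1}$.
\end{claim}

\begin{proof}
Identify $(J_{n+1},*)$ with $(\II,0)$, so that $A_{n+1}=P_n\times\II$. By compactness this respects the uniformities.

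The first step is as in \cite[Lemma 4.1]{BR12}. By (H1), the map
$$P_n\times(B_n\setminus\{0\})\to P_n\times(0,1],\qquad(p,u)\mapsto(p,\|u\|),$$
is a trivial bundle with fiber $H_n$ over an $H_n$-manifold. By (H4) there is a homeomorphism $\eta$ between the same spaces such that
\begin{equation}\label{e:eta}
\dist\big(\eta(p,u),(p,\|u\|)\big)\le\tfrac12\|u\|.
\end{equation}
Putting $\eta(p,0)=(p,0)$, we extend it to a homeomorphism $\eta:P_n\times B_n\to P_n\times\II$.

Next we straighten the arc $J_n\times\{0\}\subset C_n$. Since $J_n\times B_n\cong B_n$, there is a homeomorphism $\xi_0:J_n\times C_n\to C_n$ over $Y_n$. The embeddings $j\mapsto\xi_0(j,*)$ and $j\mapsto(j,0)$ of the arc $J_n$ lie in the same path component of $C_n$, so they are homotopic. By (H5) there is a homeomorphism
$$\xi:J_n\times C_n\to C_n\quad\text{with}\quad\xi(j,*)=(j,0)\text{ for all }j\in J_n.$$

Define a homeomorphism $\gamma:A_n\times C_n\to A_{n+1}$ by
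$$\gamma(p,j,c)=\eta\big((p,y),u\big),\quad\text{where $p\in P_{n-1}$ and }(y,u)=\xi(j,c).$$
As $c\to*$, we have $\xi(j,c)\to(j,0)$ uniformly in $j$, by compactness. By \eqref{e:eta}, $\gamma(p,j,c)\to(p,j,0)$ uniformly in $(p,j)$. This is condition (2) of Definition~\ref{d:comp}.

To check condition (1), let $V\subset C_n$ be a neighborhood of $*$. If $\gamma(p,j,c)$ is within $\delta$ of $A_n$, then \eqref{e:eta} gives $\|u\|\le2\delta$ and $\dist(y,J_n)\le2\delta$. The set $\xi(J_n\times V)$ is a neighborhood of the compact set $J_n\times\{0\}$. So for sufficiently small $\delta$ it contains all such pairs $(y,u)$, which means that $c\in V$.
\end{proof}

By Proposition~\ref{p:BR}(2),
$$\cbox_{n\in\w}Y_n\cong(Y_0\times J_1)\times\cbox_{n\ge1}C_n.$$
By (H2) the factors on the right are homeomorphic to open subsets of $H_0,H_1,\dots$. After translations these sets have $0$ as their distinguished point, and their small box-product is open in $\bigoplus_nH_n$. If $P_n\cong H_n$ for all $n$, then the factors are contractible and can be taken to be the whole spaces $H_n$.
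\end{proof}

Now let $(X_n)$ be as in Theorem~\ref{t:box}, and let $P_n=\prod_{i\le n}X_i$ be homeomorphic to (an open subset of) a Hilbert space $H_n$. There are three cases.

\smallskip
I. Infinitely many distinguished points are non-isolated and some $H_m$ is infinite-dimensional. Then so is $H_n$ for all $n\ge m$, and Proposition~\ref{p:box} applies to the sequence $P_m,X_{m+1},X_{m+2},\dots$.

\smallskip
II. Infinitely many distinguished points are non-isolated and all $H_n$ are finite-dimensional. Then all $X_n$ are locally compact, and Theorem~\ref{t:BR} applies.

\smallskip
III. There is $m$ such that $*$ is isolated in $X_n$ for all $n>m$. Then the sets $P_n$, $n\ge m$, are closed and open in the small box-product. Hence all $H_n$, $n\ge m$, are locally homeomorphic to $H_m$ and so have the same dimension. If $H_m=\{0\}$, the small box-product is a point. Otherwise it is the topological sum of $P_m$ and the sets $P_n\setminus P_{n-1}$, $n>m$, each homeomorphic to an open subset of $H_m$. Since $H_m$ contains infinitely many disjoint open copies of itself, this sum is homeomorphic to an open subset of $H_m$. If $P_n\cong H_n$ for all $n$, then the spaces $X_n$, $n>m$, are connected and hence are singletons. In that case the small box-product is $P_m\cong H_m$.\qed

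\section{Proof of Theorem~\ref{t:udl}}\label{s:udl}

For each $n$ let $\gamma_n:X_n\times C_n\to G_n$ be a homeomorphism as in Definition~\ref{d:comp} onto an open uniform neighborhood $G_n$ of $X_n$ in $X_{n+1}$. Then $\gamma_n(a,*)=a$ for $a\in X_n$, and $C_n$ is an ANR. The point $*$ is isolated in $C_n$ exactly when $X_n$ is open in $X_{n+1}$. Comparing small neighborhoods of a point of $X_0$, we see that the densities of the spaces $H_n$ do not decrease.

\begin{claim}
The space $X$ is paracompact.
\end{claim}

\begin{proof}
Fix $n$ and an embedding $f_n$ of the metrizable space $X_n$ into a Banach space. For $k\ge n$ choose a map $\theta_k:X_{k+1}\to\II$ supported in $G_k$ and equal to $1$ on a uniform neighborhood of $X_k$. Extend $f_k$ to $X_{k+1}$ by putting $f_{k+1}=0$ outside $G_k$ and
$$f_{k+1}(y)=\theta_k(y)f_k(a)\quad\text{for }y=\gamma_k(a,c).$$
By Definition~\ref{d:comp}, for every entourage $U$, each point $y$ of a suitable uniform neighborhood of $X_k$ is $U$-close to a point $a\in X_k$ with $f_{k+1}(y)=f_k(a)$. By the continuity criterion \cite[Theorem 1.6]{BR10}, a union of maps with this property is continuous on the uniform direct limit. So $f_n$ extends continuously to $X$, and Lemma~\ref{l:para} applies.
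\end{proof}

By Proposition~\ref{p:BR}(3), each $X_n$ has an open neighborhood $O_n\cong X_n\times\cbox_{i\ge n}W_i$ in $X$. We can assume that the sets $W_i$ are connected. If $X_i$ is open in $X_{i+1}$ for all $i\ge m$, then $O_n=X_n$ for $n\ge m$, and $X$ is an $H_m$-manifold. Otherwise, let $U$ be a component of $X_n$. The finite products $U\times W_n\times\dots\times W_{k-1}$ are connected $H_k$-manifolds. By (H2) and Proposition~\ref{p:box}, the space $U\times\cbox_{i\ge n}W_i$ is homeomorphic to an open subset of $\bigoplus_{k\ge n}H_k\cong E$. This proves (1).

Statement (2) and the equivalence in (3) now follow from Theorem~\ref{t:man}, or from (H2) if $E=H_m$. Finally, suppose that all $X_n$ are contractible. A compact subset of a small box-product lies in a finite product. Since the open sets $O_n$ cover $X$, every compact subset of $X$ lies in some $X_k$. So $X$ is path-connected and all its homotopy groups vanish. By (2), $X$ is homeomorphic to a paracompact open subset of a locally convex space, and therefore has the homotopy type of a CW-complex \cite{Mil}. Hence $X$ is contractible.\qed

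\begin{proof}[Proof of Corollary~\ref{c:group}]
Give the groups $G_n$ their right uniformities. By \cite[\S\S3--4]{BMRSY}, the identity map $\ulim G_n\to G$ is a homeomorphism and each $G_n$ is locally complemented in $G_{n+1}$. For large $n$ the Polish ANR-group $G_n$ is not locally compact, so it is an $l_2$-manifold by \cite{DT}. Since $G$ is separable, Theorem~\ref{t:udl}(2) applies.
\end{proof}

\end{document}
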